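\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbf E}}
\renewcommand{\P}{{\mathbf P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\ZD}{\mathrm{ZD}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Subgaussian tails and the isotropic diameter of zonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We show that every linear functional on an $n$-dimensional zonoid is
  subgaussian with constant $O(n^{1/4})$, and that an isotropic zonoid
  has diameter $O(n^{3/4})$. For general symmetric convex bodies the
  sharp orders are $n^{1/2}$ and $n$, and no better orders seem to have
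  been known for zonoids. This is a partial answer to the question
  whether zonoids satisfy the bounds $O(1)$ and $O(n^{1/2})$.

  The main step is a dimension-free inequality for the exponential
  moments of a concave function associated with a zonotope. It yields
  the conjectured Gaussian scaling for the central symmetrals of caps.
  The results also provide a distribution-free estimate for the volumes
  of zonoid trimmed regions.
\end{abstract}

\noindent AMS Classification: 52A23, 52A40, 60D05, 60E15, 62H05

\section{Introduction}
\label{sec:introduction}

Linear functionals of a uniform random point in a convex body have
tails that decay at least exponentially on the scale of their standard
deviation. If the decay is Gaussian in all directions, the body is
called a $\psi_2$-body. Such bodies have played an important part in
high-dimensional convex geometry, see \cite{bou03,bgvv14}. The
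subgaussian constant of a body in $\R^n$ is always $O(\sqrt n)$. A
related quantity is the diameter in the isotropic position, i.e. after
the linear change of variables that turns the covariance matrix into
the identity. It is always $O(n)$, see \cite{kls95}. Both orders are
attained by double cones.

Zonoids are the limits of Minkowski sums of segments. They include
cubes and Euclidean balls, and more generally the unit balls of
$\ell_q^n$ with $q\geq2$, all of which have bounded subgaussian
constants \cite{bgmn05}. Paouris \cite{pao03} proved that every zonoid
has at least one subgaussian direction. His argument uses the fact that
a zonoid of volume one has diameter $O(\sqrt n)$ in several classical
positions. That work leaves open whether the same is true in the
isotropic position, and also the stronger question whether all
directions of a zonoid are subgaussian with an absolute constant.

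Much is now known about the existence of good directions. Bodies with
an unconditional basis are treated in \cite{bn03}, and general bodies
in \cite{kla07} and recently in \cite{lm26}. The behaviour of the
subgaussian norm in most directions is studied in \cite{gpt26,pao05}.
The two questions above are of a different nature, since they concern
the worst direction. A single direction with an abnormally small
variance changes the volume only by a polynomial factor, and so is not
detected by estimates of the volume radius. As far as we know, the
general orders $\sqrt n$ and $n$ have remained the best available ones
for arbitrary zonoids.

We reduce them to $n^{1/4}$ and $n^{3/4}$. This falls short of the
conjectured orders $1$ and $\sqrt n$, which remain open. Note however
that $n^{1/4}$ is exactly the subgaussian constant that would follow
from the conjectured bound on the diameter, and that small diameter
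alone cannot give more, see \cite{pao05}.

The argument avoids the analysis of an individual cap of the zonoid.
Instead we consider the midpoints of segments that join two opposite
caps. These sets are comparable with the level sets of a concave
function which measures how much room a point leaves in the generating
segments. Its conjugate is a sum of univariate convex functions, and the
distribution of its gradient can be written down and is unimodal. This
gives a dimension-free estimate. The dimension enters only on the way
back from midpoints to caps, where we use a sumset inequality of Ruzsa
\cite{ruz97}.

\medskip

Section~\ref{sec:caps} fixes the notation and collects facts valid for
all symmetric convex bodies. The slack function of a zonotope and its
dual representation are introduced in Section~\ref{sec:slack}, and the
inequality for its exponential moments is proved in
Section~\ref{sec:moments}. Section~\ref{sec:symmetrals} translates this
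inequality into a statement about symmetrised caps and explains how to
undo the symmetrisation. The main results, Theorems~\ref{thr:main}
and~\ref{thr:lower}, are derived in Section~\ref{sec:tails}.
Section~\ref{sec:trimming} applies them to zonoid trimmed regions.

\section{Caps of symmetric convex bodies}
\label{sec:caps}

A \emph{convex body} is a compact convex subset of $\R^n$ with non-empty
interior. It is \emph{symmetric} if it coincides with its reflection in
the origin. The volume of a set $A$ is denoted by $|A|$, sums of sets are
Minkowski sums, and $t_+=\max(t,0)$. We freely use the Brunn--Minkowski
inequality $|A+B|^{1/n}\geq|A|^{1/n}+|B|^{1/n}$ for non-empty compact
sets, see \cite[Ch.~7]{sch14}.

Let $X$ be uniformly distributed in a symmetric convex body $Z$, and fix
$u\neq0$. The \emph{cap} at level $s$ and its relative volume are
\begin{displaymath}
  C_s=\{x\in Z:\;\ip{x}{u}\geq s\}\,,\qquad
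  T(s)=\frac{|C_s|}{|Z|}=\P\{\ip{X}{u}\geq s\}\,.
\end{displaymath}
Furthermore, put
\begin{displaymath}
  \sigma=\big(\E\ip{X}{u}^2\big)^{1/2}\,,\qquad
  h=\max_{x\in Z}\ip{x}{u}\,.
\end{displaymath}
The dependence on $u$ is suppressed in the notation.

\begin{definition}[Subgaussian constant]
  \label{def:b}
  The \emph{subgaussian constant} $b(Z)$ is the smallest $b>0$ such that
  $T(b\sigma\sqrt p)\leq e^{-p}$ for all $p\geq1$ and all $u\neq0$.
\end{definition}

The number $b(Z)$ is invariant under non-singular linear maps. Up to
absolute factors it equals the largest ratio of the $\psi_2$-norm of
$\ip{X}{u}$ to its $L^2$-norm.

\begin{proposition}
  \label{prop:basic}
  For every symmetric convex body $Z$ and $u\neq0$,
  \begin{itemize}
  \item[(i)] $T(2\sigma)\leq1/8$, and $T(2\sigma p)\leq e^{-p}$ for
    $p\geq1$;
  \item[(ii)] $T(\tau h)\geq(1-\tau)^n/2$ for $\tau\in[0,1]$, in
    particular $T(h/2)>e^{-2n}$;
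  \item[(iii)] $h\leq3\,b(Z)\sqrt n\,\sigma$.
  \end{itemize}
\end{proposition}
\begin{proof}
  \textsl{(i)} The first bound follows from Chebyshev's inequality and
  symmetry. By the Brunn--Minkowski inequality $T$ is log-concave.
  Since $T(0)=1/2$, we have
  $T(2\sigma p)\leq T(0)\big(T(2\sigma)/T(0)\big)^p\leq4^{-p}$.

  \noindent\textsl{(ii)} If $z\in Z$ and $\ip{z}{u}=h$, then
  $(1-\tau)C_0+\tau z\subseteq C_{\tau h}$.

  \noindent\textsl{(iii)} Definition~\ref{def:b} with $p=2n$ and (ii)
  yield $h/2<b(Z)\sigma\sqrt{2n}$.
\end{proof}

The body $Z$ is \emph{isotropic} if $\sigma=1$ for all unit vectors $u$.
By (iii), its diameter is then at most $6\,b(Z)\sqrt n$.

\begin{example}[Double cones]
  \label{ex:cone}
  Let $u$ be a unit vector, and let $Z$ be the convex hull of $\pm u$ and
  a symmetric convex body in $u^\perp$. Then $h=1$ and
  $T(\tau)=(1-\tau)^n/2$, so that (ii) is sharp. In this case
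  $\sigma^2=2/((n+1)(n+2))$. Hence $h/\sigma\geq n/\sqrt2$ and
  $b(Z)\geq\sqrt n/5$.
\end{example}

\section{The slack function of a zonotope}
\label{sec:slack}

A \emph{zonotope} is a finite sum of segments, and a \emph{zonoid} is a
limit of zonotopes in the Hausdorff metric. Unless stated otherwise, they
are centred at the origin and have non-empty interior. Until
Section~\ref{sec:tails} assume that
\begin{equation}
  \label{eq:zonotope}
  Z=\sum_{i=1}^m[-y_i,y_i]\,,\qquad
  w_i=\ip{y_i}{u}>0\,,\quad i=1,\dots,m\,.
\end{equation}
The positivity of the $w_i$ can be achieved by an arbitrarily small
perturbation of the generators followed by a change of their signs.

\begin{definition}[Slack function]
  \label{def:slack}
  The \emph{slack} of a point $x\in Z$ is
  \begin{displaymath}
    F(x)=\max\Big\{\frac12\sum_{i=1}^m w_i(1-s_i^2):\;
    s_1,\dots,s_m\in[-1,1],\;\sum_{i=1}^m s_iy_i=x\Big\}\,.
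  \end{displaymath}
\end{definition}

The function $F$ is non-negative, bounded, even and concave. Its upper
level sets thus form a nested family of symmetric convex subsets of $Z$.

For $\theta\in\R^n$ write $r_i=r_i(\theta)=\ip{\theta}{y_i}/w_i$. Let
$\psi(r)=(1+r^2)/2$ if $|r|\leq1$ and $\psi(r)=|r|$ otherwise. The maximum
of $rs+(1-s^2)/2$ over $s\in[-1,1]$ equals $\psi(r)$ and is attained only
at $s=\psi'(r)$. Maximising over each $s_i$ separately, we arrive at the
dual representation
\begin{equation}
  \label{eq:dual}
  \Psi(\theta)=\max_{x\in Z}\big(\ip{\theta}{x}+F(x)\big)
  =\sum_{i=1}^m w_i\psi(r_i)\,.
\end{equation}
The maximum is attained only at the point
$\sum\psi'(r_i)y_i=\nabla\Psi(\theta)$, and
\begin{equation}
  \label{eq:F-dual}
  F(\nabla\Psi(\theta))=\frac12\sum_{i=1}^m w_i(1-r_i^2)_+\,.
\end{equation}

Call $x\in Z$ \emph{regular} if it is an interior point at which $F$ is
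differentiable. Almost all points of $Z$ are regular. By concavity, a
regular point $x$ is the maximiser in (\ref{eq:dual}) if and only if
$\theta=-\nabla F(x)$. Hence $x$ has exactly one preimage under
$\nabla\Psi$, namely $\theta(x)=-\nabla F(x)$.

For $\beta\geq0$ let $\P_\beta$ and $\E_\beta$ refer to the distribution
of $X$ with density proportional to $e^{\beta F}$ on $Z$, so that
$\P_0=\P$. The following result says that the random variables
$R_i=r_i(\theta(X))$ are unimodal in the sense needed later. Its proof
combines a continuous version of the dissection of a zonotope into
parallelotopes \cite{she74} with Kanter's notion of unimodality
\cite{kan77}.

\begin{proposition}
  \label{prop:unimodal}
  For all $\beta\geq0$, $t>0$, $a\geq1$ and $i=1,\dots,m$,
  \begin{equation}
    \label{eq:unimodal}
    \P_\beta\{|R_i|<at\}\leq a\,\P_\beta\{|R_i|<t\}\,.
  \end{equation}
\end{proposition}
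\begin{proof}
  The map $\nabla\Psi:\R^n\to Z$ is Lipschitz. Outside finitely many
  hyperplanes its derivative is
  $\sum_j w_j^{-1}\Ind_{\{|r_j|<1\}}\,y_jy_j^\top$. The Cauchy--Binet
  formula gives
  \begin{displaymath}
    \det\nabla^2\Psi(\theta)=\sum_J c_J\prod_{j\in J}\Ind_{\{|r_j|<1\}}\,,
    \qquad c_J=\frac{\det(y_j,\,j\in J)^2}{\prod_{j\in J}w_j}>0\,,
  \end{displaymath}
  where $J$ runs through the index sets of bases of $\R^n$. Almost every
  point of $Z$ has exactly one preimage, so the area formula
  \cite[Sec.~3.3]{eg92} yields
  \begin{displaymath}
    \int_Z g(\theta(x))\,{\rm d}x
    =\int_{\R^n}g(\theta)\det\nabla^2\Psi(\theta)\,{\rm d}\theta
  \end{displaymath}
  for every non-negative Borel function $g$. In view of
  (\ref{eq:F-dual}), the density of $\theta(X)$ under $\P_\beta$ is
  proportional to
  \begin{equation}
    \label{eq:density}
    \sum_J c_J\prod_{j\in J}\Ind_{\{|r_j|<1\}}
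    \prod_{k=1}^m\exp\Big\{\frac{\beta w_k}{2}(1-r_k^2)_+\Big\}\,.
  \end{equation}

  Each summand has the form $\prod_k\phi_k(|r_k|)$ with bounded,
  non-negative and non-increasing functions $\phi_k$. It is therefore the
  integral over $t_1,\dots,t_m>0$ of the indicators of the sets
  \begin{displaymath}
    M=\{\theta:\;\phi_k(|r_k(\theta)|)>t_k,\;k=1,\dots,m\}\,.
  \end{displaymath}
  These sets are symmetric and convex. They are bounded, since the $y_j$,
  $j\in J$, form a basis. By the Brunn--Minkowski inequality, the
  $(n-1)$-dimensional volume of $M\cap\{r_i=s\}$ is an even function of
  $s$ that does not increase for $s\geq0$. Hence
  \begin{displaymath}
    |M\cap\{|r_i|<at\}|\leq a\,|M\cap\{|r_i|<t\}|\,.
  \end{displaymath}
  Integrating over $t_1,\dots,t_m$ and summing over $J$ proves
  (\ref{eq:unimodal}).
\end{proof}

\section{Exponential moments of the slack}
\label{sec:moments}

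Define
\begin{displaymath}
  L(\beta)=\log\E e^{\beta F(X)}\,,\qquad\beta\geq0\,.
\end{displaymath}
This function is smooth and convex, with $L(0)=0$ and
$L'(\beta)=\E_\beta F(X)$. We show that it grows at most quadratically
between any two scales.

Recall the Pr\'ekopa--Leindler inequality, see \cite[Sec.~7.1]{sch14}. If
$\varepsilon\in(0,1)$ and non-negative measurable functions satisfy
$f((1-\varepsilon)x_0+\varepsilon x_1)\geq
f_0(x_0)^{1-\varepsilon}f_1(x_1)^\varepsilon$ for all $x_0,x_1$, then
$\int f\geq(\int f_0)^{1-\varepsilon}(\int f_1)^\varepsilon$. The first
half of the next proof is its linearisation, in the manner of the
above-tangent inequality of Cordero-Erausquin and Klartag \cite{ck15}. We
give the details, because our densities need not vanish on the boundary
of their support.

\begin{theorem}
  \label{thr:concave}
  The function $t\mapsto L(\sqrt t)$ is concave on $[0,\infty)$. In
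  particular,
  \begin{equation}
    \label{eq:scaling}
    L(\beta)\geq(\beta/\gamma)^2L(\gamma)\,,\qquad0<\beta\leq\gamma\,.
  \end{equation}
\end{theorem}
\begin{proof}
  Fix $0<\beta<\gamma$. For a regular point $x$ with $\theta=\theta(x)$
  put
  \begin{displaymath}
    D(x)=\gamma\Psi(\beta\theta/\gamma)-\beta\Psi(\theta)\,.
  \end{displaymath}
  The derivative of $a\psi(r/a)$ with respect to $a>0$ is
  $(1-r^2/a^2)_+/2$. Thus (\ref{eq:dual}) implies that
  \begin{equation}
    \label{eq:D}
    D(x)=\beta\int_1^{\gamma/\beta}\frac12\sum_{i=1}^m
    w_i\Big(1-\frac{r_i(\theta)^2}{a^2}\Big)_+\,{\rm d}a\,.
  \end{equation}
  In particular, $D$ is bounded.

  Let $\varepsilon\in(0,1)$ and $x_0,x_1\in Z$, and assume that
  $x=(1-\varepsilon)x_0+\varepsilon x_1$ is regular. By (\ref{eq:dual}),
  with $\theta=\theta(x)$,
  \begin{displaymath}
    \beta F(x_0)\leq\beta\Psi(\theta)-\beta\ip{\theta}{x_0}\,,\qquad
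    \gamma F(x_1)\leq\gamma\Psi(\beta\theta/\gamma)-\beta\ip{\theta}{x_1}\,.
  \end{displaymath}
  Since $\Psi(\theta)-\ip{\theta}{x}=F(x)$, it follows that
  \begin{displaymath}
    (1-\varepsilon)\beta F(x_0)+\varepsilon\gamma F(x_1)
    \leq\beta F(x)+\varepsilon D(x)\,.
  \end{displaymath}
  This inequality extends to all $x\in Z$ if $D$ is given a sufficiently
  large value on the null set of non-regular points. The
  Pr\'ekopa--Leindler inequality for $f_0=e^{\beta F}\Ind_Z$,
  $f_1=e^{\gamma F}\Ind_Z$ and $f=e^{\beta F+\varepsilon D}\Ind_Z$ now
  reads
  \begin{displaymath}
    \log\E_\beta e^{\varepsilon D(X)}
    \geq\varepsilon\big(L(\gamma)-L(\beta)\big)\,.
  \end{displaymath}
  Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we obtain
  \begin{equation}
    \label{eq:tangent}
    L(\gamma)-L(\beta)\leq\E_\beta D(X)\,.
  \end{equation}

  For $a\geq1$, Proposition~\ref{prop:unimodal} yields
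  \begin{displaymath}
    \E_\beta\Big(1-\frac{R_i^2}{a^2}\Big)_+
    =\int_0^1 2t\,\P_\beta\{|R_i|<at\}\,{\rm d}t
    \leq a\,\E_\beta(1-R_i^2)_+\,.
  \end{displaymath}
  Together with (\ref{eq:tangent}), (\ref{eq:D}) and (\ref{eq:F-dual}),
  this gives
  \begin{displaymath}
    L(\gamma)-L(\beta)\leq\beta\,\E_\beta F(X)\int_1^{\gamma/\beta}a\,{\rm d}a
    =\frac{L'(\beta)}{2\beta}\,(\gamma^2-\beta^2)\,.
  \end{displaymath}
  In terms of $G(t)=L(\sqrt t)$ this means that
  $G(t')\leq G(t)+G'(t)(t'-t)$ whenever $t'>t>0$. Hence $G''\leq0$ on
  $(0,\infty)$. Finally, $G$ is continuous at zero and $G(0)=0$, so that
  $G(t)/t$ does not increase. This is (\ref{eq:scaling}).
\end{proof}

It is convenient to restate (\ref{eq:scaling}) in terms of the quantiles
of the slack.

\begin{proposition}
  \label{prop:quantiles}
  Let $1\leq q\leq p$ and $s>0$. If $\P\{F(X)\geq s\}\geq e^{-p}$, then
  \begin{displaymath}
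    \P\Big\{F(X)\geq\frac s4\sqrt{\frac qp}\Big\}\geq e^{-q}\,.
  \end{displaymath}
\end{proposition}
\begin{proof}
  For $\gamma=2p/s$ we have $L(\gamma)\geq\gamma s-p=p$. By
  (\ref{eq:scaling}), $L(\beta)\geq q$ for $\beta=\gamma\sqrt{q/p}$. The
  level in the statement equals $t_0=q/(2\beta)$.

  Assume that $S(t)=\P\{F(X)\geq t\}$ satisfies $S(t_0)<e^{-q}$. Since $F$
  is concave, $S$ is log-concave by the Brunn--Minkowski inequality, and
  $S(0)=1$. Thus $S(t)\leq S(t_0)^{t/t_0}\leq e^{-2\beta t}$ for
  $t\geq t_0$, and
  \begin{displaymath}
    e^{L(\beta)}=1+\int_0^\infty\beta e^{\beta t}S(t)\,{\rm d}t
    \leq e^{\beta t_0}+e^{-\beta t_0}
    =e^q\big(e^{-q/2}+e^{-3q/2}\big)<e^q\,,
  \end{displaymath}
  because $q\geq1$. This contradicts $L(\beta)\geq q$.
\end{proof}

\section{Symmetrised caps}
\label{sec:symmetrals}

The \emph{central symmetral} of a compact convex set $A$ is
$\Delta A=\frac12A+\frac12(-A)$. The Brunn--Minkowski inequality implies
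that $|\Delta A|\geq|A|$.

\subsection{Gaussian scaling}

The level sets of the slack function are comparable with the central
symmetrals of caps.

\begin{proposition}
  \label{prop:sandwich}
  For every $s>0$,
  \begin{itemize}
  \item[(i)] $\Delta C_s\subseteq\{F\geq s/2\}$;
  \item[(ii)] $\{F\geq2s\}\subseteq\Delta C_s\cup C_s\cup(-C_s)$.
  \end{itemize}
\end{proposition}
\begin{proof}
  \textsl{(i)} Let $x$ be the midpoint of $\sum s_i'y_i\in C_s$ and
  $\sum s_i''y_i\in-C_s$, where all coefficients lie in $[-1,1]$. Put
  $s_i=(s_i'+s_i'')/2$. Then $(s_i'-s_i'')/2\leq1-|s_i|\leq1-s_i^2$, so
  that
  \begin{displaymath}
    s\leq\sum_{i=1}^m w_i\,\frac{s_i'-s_i''}{2}
    \leq\sum_{i=1}^m w_i(1-s_i^2)\leq2F(x)\,.
  \end{displaymath}

  \noindent\textsl{(ii)} Assume that $F(x)\geq2s$ and $|\ip{x}{u}|<s$. Take
  the coefficients $s_i$ that realise the maximum in
  Definition~\ref{def:slack} and put $v=\frac12\sum(1-s_i^2)y_i$. Since
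  $(1-s_i^2)/2\leq1-|s_i|$, both $v+x$ and $v-x$ belong to $Z$. Since
  $\ip{v}{u}=F(x)\geq2s$, both belong to $C_s$. Half of their difference
  is $x$, whence $x\in\Delta C_s$.
\end{proof}

\begin{theorem}
  \label{thr:symmetrals}
  Let $1\leq q\leq p$ and $s>0$. If $T(s)\geq e^{-p}$, then
  \begin{displaymath}
    |\Delta C_r|\geq\frac13\,e^{-q}\,|Z|\qquad\text{for}\quad
    r=\frac{s}{16}\sqrt{\frac qp}\,.
  \end{displaymath}
\end{theorem}
\begin{proof}
  By Proposition~\ref{prop:sandwich}(i),
  $\P\{F(X)\geq s/2\}\geq|\Delta C_s|/|Z|\geq e^{-p}$.
  Proposition~\ref{prop:quantiles} yields $\P\{F(X)\geq2r\}\geq e^{-q}$.
  By Proposition~\ref{prop:sandwich}(ii),
  \begin{displaymath}
    e^{-q}|Z|\leq|\Delta C_r|+2|C_r|\leq3|\Delta C_r|\,.\qedhere
  \end{displaymath}
\end{proof}

Note that the dimension does not appear in Theorem~\ref{thr:symmetrals}.
The same statement with $C_r$ in place of $\Delta C_r$, taken for $q=1$,
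would bound $b(Z)$ by an absolute constant.

\subsection{Removing the symmetrisation}

A convex body can be exponentially smaller than its central symmetral.
However, when it is mixed with a small weight $\lambda$ into a symmetric
body, the cost of replacing $|A|$ by $|\Delta A|$ is only of the second
order in $\lambda$.

This follows from Ruzsa's form of the Pl\"unnecke inequality
\cite{ruz97}, see also \cite{fmz22} and \cite[Sec.~4]{ndi23}. It states
that, for non-empty compact sets $K,B_1,B_2\subseteq\R^n$ with $|K|>0$ and
every $\varepsilon>0$, there is a non-empty compact set $K'\subseteq K$
such that
\begin{equation}
  \label{eq:ruzsa}
  |K|^2\,|K'+B_1+B_2|\leq(1+\varepsilon)\,|K'|\,|K+B_1|\,|K+B_2|\,.
\end{equation}

\begin{proposition}
  \label{prop:mixing}
  Let $M$ and $A$ be convex bodies, with $M$ symmetric. Then, for all
  $\lambda\in(0,1)$,
  \begin{equation}
    \label{eq:mixing}
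    |(1-\lambda)M+\lambda A|\geq(1-\lambda^2)^{n/2}\,
    |M|^{1/(1+\lambda)}\,|\Delta A|^{\lambda/(1+\lambda)}\,.
  \end{equation}
\end{proposition}
\begin{proof}
  Apply (\ref{eq:ruzsa}) to $K=(1-\lambda)M$, $B_1=\lambda A$ and
  $B_2=-\lambda A$. Then $B_1+B_2=2\lambda\Delta A$ has positive volume,
  whence $|K'|>0$. The Brunn--Minkowski inequality and $|K'|\leq|K|$ yield
  \begin{displaymath}
    \frac{|K'+B_1+B_2|}{|K'|}
    \geq\Big(1+\frac{2\lambda|\Delta A|^{1/n}}{|K|^{1/n}}\Big)^n\,.
  \end{displaymath}
  By symmetry $|K+B_1|=|K+B_2|$. Letting $\varepsilon\to0$, we obtain
  \begin{displaymath}
    |K+B_1|^2\geq(1-\lambda)^n|M|\,
    \Big((1-\lambda)|M|^{1/n}+2\lambda|\Delta A|^{1/n}\Big)^n\,.
  \end{displaymath}
  By the inequality between the weighted arithmetic and geometric means,
  the last factor is at least
  $(1+\lambda)^n|M|^{(1-\lambda)/(1+\lambda)}|\Delta A|^{2\lambda/(1+\lambda)}$.
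\end{proof}

\begin{example}[Products of triangles]
  \label{ex:triangles}
  Let $M=\Delta A$, so that
  $(1-\lambda)M+\lambda A=\frac{1+\lambda}2A+\frac{1-\lambda}2(-A)$. If $A$
  is a triangle in the plane, then $|aA+b(-A)|=(a^2+4ab+b^2)|A|$ for
  $a,b\geq0$. Hence, if $n$ is even and $A$ is a product of $n/2$
  triangles, the left-hand side of (\ref{eq:mixing}) equals
  $(1-\lambda^2/3)^{n/2}|M|$. Thus a loss of order $n\lambda^2$ in the
  logarithm of the volume cannot be avoided for general bodies.
\end{example}

Applied to the zonotope (\ref{eq:zonotope}), the two results of this
section compare its caps at two different levels.

\begin{proposition}
  \label{prop:two-levels}
  Let $1\leq q\leq p$ and $\lambda\in(0,1)$. If $a,s>0$ satisfy
  $T(a)\leq1/8$ and $T(s)\geq e^{-p}$, then
  \begin{equation}
    \label{eq:two-levels}
    T\Big(\frac{\lambda s}{16}\sqrt{\frac qp}-a\Big)
    \geq\frac34\,(1-\lambda^2)^{n/2}\,(3e^q)^{-\lambda}\,.
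  \end{equation}
\end{proposition}
\begin{proof}
  The symmetric body $M=\{x\in Z:\;|\ip{x}{u}|\leq a\}$ satisfies
  $|M|\geq\frac34|Z|$. Take $r$ from Theorem~\ref{thr:symmetrals}. Since
  $|\Delta C_r|>0$, the cap $C_r$ is a convex body. By convexity,
  $(1-\lambda)M+\lambda C_r\subseteq C_{\lambda r-a}$. Dividing
  (\ref{eq:mixing}) by $|Z|$, we get
  \begin{displaymath}
    T(\lambda r-a)\geq(1-\lambda^2)^{n/2}\,
    (3/4)^{1/(1+\lambda)}\,(3e^q)^{-\lambda/(1+\lambda)}\,,
  \end{displaymath}
  which implies (\ref{eq:two-levels}).
\end{proof}

\section{Tails of linear functionals on zonoids}
\label{sec:tails}

Let now $Z$ be an arbitrary zonoid. For a given $u$, it is a limit of
zonotopes of the form (\ref{eq:zonotope}). The corresponding uniform
distributions converge in total variation and have uniformly bounded
supports. Hence the values of $\sigma$ and $h$ converge, and the tail
functions converge uniformly to the continuous function $T$. It therefore
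suffices to prove the bounds on $T$ in this section under assumption
(\ref{eq:zonotope}).

\begin{theorem}
  \label{thr:main}
  Every zonoid $Z$ in $\R^n$ satisfies $b(Z)\leq128\,n^{1/4}$, i.e.
  \begin{equation}
    \label{eq:main}
    \P\big\{|\ip{X}{u}|\geq128\,n^{1/4}\sqrt p\;\sigma\big\}\leq2e^{-p}
  \end{equation}
  for all $u\neq0$ and $p\geq1$. Furthermore, $h\leq384\,n^{3/4}\sigma$. In
  particular, an isotropic zonoid is contained in the Euclidean ball of
  radius $384\,n^{3/4}$.
\end{theorem}
\begin{proof}
  Put $s=128\,n^{1/4}\sqrt p\,\sigma$. If $p\leq\sqrt n$, then
  $s\geq2\sigma p$, and $T(s)\leq e^{-p}$ by
  Proposition~\ref{prop:basic}(i).

  Let $p>\sqrt n$ and assume that $T(s)\geq e^{-p}$. Apply
  Proposition~\ref{prop:two-levels} with
  \begin{displaymath}
    a=2\sigma\,,\qquad q=\sqrt n\,,\qquad\lambda=\frac1{2\sqrt n}\,.
  \end{displaymath}
  The argument of $T$ in (\ref{eq:two-levels}) equals
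  $4\sigma-2\sigma=2\sigma$. Bernoulli's inequality gives
  $(1-\lambda^2)^n\geq3/4$, while $(3e^q)^{-\lambda}\geq(3e)^{-1/2}$. Thus
  \begin{displaymath}
    T(2\sigma)\geq\frac34\cdot\frac{\sqrt3}{2}\cdot\frac1{\sqrt{3e}}
    =\frac{3}{8\sqrt e}>\frac18\,,
  \end{displaymath}
  contrary to Proposition~\ref{prop:basic}(i). This proves
  (\ref{eq:main}). The bound on $h$ follows from
  Proposition~\ref{prop:basic}(iii).
\end{proof}

Another choice of the parameters gives a lower bound for caps whose level
is a fixed fraction $\tau$ of $h$. In Example~\ref{ex:cone} the quantity
$-n^{-1}\log(2T(\tau h))$ grows linearly for small $\tau$. For zonoids of
high dimension this is impossible.

\begin{theorem}
  \label{thr:lower}
  For every zonoid in $\R^n$, every $u\neq0$ and $\tau\in[0,1/2]$,
  \begin{displaymath}
    T(\tau h)\geq\frac18\exp\big\{-768\,n\,\tau^{4/3}\big\}\,.
  \end{displaymath}
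\end{theorem}
\begin{proof}
  Put $\varepsilon=4\tau^{1/3}$. If $\varepsilon>1/2$, then
  $\tau\leq8\tau^{4/3}$, and Proposition~\ref{prop:basic}(ii) yields
  $T(\tau h)\geq\frac12e^{-2n\tau}\geq\frac12e^{-16n\tau^{4/3}}$. If
  $\varepsilon\leq1/2$ and $2n\varepsilon^2<1$, then $n\tau<1/2$, and the
  same proposition yields $T(\tau h)\geq(1-n\tau)/2\geq1/4$.

  It remains to consider the case when $\varepsilon\leq1/2$,
  $2n\varepsilon^2\geq1$ and $T(\tau h)\leq1/8$. By
  Proposition~\ref{prop:basic}(ii), we can apply
  Proposition~\ref{prop:two-levels} with
  \begin{displaymath}
    a=\tau h\,,\quad s=h/2\,,\quad p=2n\,,\quad q=2n\varepsilon^2\,,
    \quad\lambda=\varepsilon^2\,.
  \end{displaymath}
  The argument of $T$ equals $\varepsilon^3h/32-\tau h=\tau h$. Since
  $\lambda\leq1/4$, we have $(1-\lambda^2)^{n/2}\geq e^{-n\lambda^2}$, so
  that
  \begin{displaymath}
    T(\tau h)\geq\frac34\,3^{-1/4}\,e^{-3n\varepsilon^4}
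    \geq\frac18\exp\big\{-768\,n\,\tau^{4/3}\big\}\,.\qedhere
  \end{displaymath}
\end{proof}

\section{Zonoid trimmed regions}
\label{sec:trimming}

Let $\xi$ be an integrable random vector in $\R^d$ whose distribution is
not concentrated on a hyperplane. Following Koshevoy and Mosler
\cite{km97}, its \emph{lift zonoid} consists of the points
$\big(\E g(\xi),\E[\xi g(\xi)]\big)\in\R^{d+1}$ for all measurable
$g:\R^d\to[0,1]$. It is a zonoid with non-empty interior and centre
$(1,\E\xi)/2$. Its section at the value $\alpha\in(0,1]$ of the first
coordinate is $\alpha\ZD^\alpha(\xi)$, where $\ZD^\alpha(\xi)$ is the
\emph{zonoid trimmed region} of level $\alpha$.

These regions increase as $\alpha$ decreases, but the definition does not
show that their volume has to grow at any particular rate. In high
dimensions the rate near $\alpha=1/2$ turns out to be the same for all
distributions.

\begin{theorem}
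  \label{thr:trimming}
  For all $\alpha\in[1/4,3/4]$,
  \begin{displaymath}
    \frac14\exp\big\{-768\,(d+1)\,|1-2\alpha|^{4/3}\big\}
    \leq(2\alpha)^d\,\frac{|\ZD^\alpha(\xi)|}{|\ZD^{1/2}(\xi)|}\leq1\,,
  \end{displaymath}
  where $|\cdot|$ is the volume in $\R^d$.
\end{theorem}
\begin{proof}
  Let $Z$ be the lift zonoid translated to have its centre at the origin,
  and let $u$ be the first basis vector. Then $n=d+1$ and $h=1/2$. The
  density $f$ of $\ip{X}{u}$ is even and log-concave, and the quantity to
  be estimated is $f(\tau h)/f(0)$ with $\tau=|1-2\alpha|$. This gives the
  upper bound. Since $T$ is log-concave, the ratio $f/T$ does not decrease
  on $[0,h)$. Thus $f(\tau h)/f(0)\geq2T(\tau h)$, and
  Theorem~\ref{thr:lower} applies.
\end{proof}

Taking roots, we obtain
\begin{displaymath}
  \Big(\frac{|\ZD^\alpha(\xi)|}{|\ZD^{1/2}(\xi)|}\Big)^{1/d}
  =\frac1{2\alpha}\Big(1+O\big(|1-2\alpha|^{4/3}+d^{-1}\big)\Big)\,,
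\end{displaymath}
with an absolute implied constant. No moment assumption beyond
integrability and no symmetry of $\xi$ are required.

\section{Conclusions}
\label{sec:conclusions}

The factor $n^{1/4}$ in Theorem~\ref{thr:main} has a single origin. The
term $(1-\lambda^2)^{n/2}$ in (\ref{eq:mixing}) forces $\lambda$ to be of
order at most $n^{-1/2}$, so that Theorem~\ref{thr:symmetrals} is used
with $q=\sqrt n$ instead of $q=1$. Example~\ref{ex:triangles} shows that
this term cannot be dropped for general bodies. We do not know whether it
can be improved for caps of zonoids, and we do not claim that the
exponents $1/4$, $3/4$ and $4/3$ are optimal.

A recent preprint \cite{oai26} bounds the logarithmic Sobolev constant of
a centred log-concave measure by an absolute multiple of the square of its
subgaussian parameter. In combination with Theorem~\ref{thr:main}, that
result gives a constant of order at most $\sqrt n$ for the uniform
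distribution on any isotropic zonoid.

\end{document}
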